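\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp noise amplification in the recovery of Dirac ensembles from spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponential rate at which noise is amplified when a Dirac ensemble on $\Sp^d$ is
recovered from its spherical harmonics of degree at most $N$. If the Diracs are $\nu/N$ apart and form
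clusters of at most $n$ points, then for $\nu<2\pi$ the amplification is $\cot(\nu/8)^{2n+o(n)}$, in every
dimension. For $\nu>2\pi$ it is subexponential in $n$. On $\Sp^2$ it is then at most
$\exp(C\sqrt n\log^2n)$, which is sharp up to the logarithms for $\nu<4\pi/\sqrt3$. For non-negative
ensembles, Total Variation minimization attains these rates. The proof rests on a Tur\'an--Ingham
inequality in $\R^d$ with the best possible exponential rate.
\end{abstract}

\section{Introduction}

Point sources on a sphere arise in astronomy, acoustics and medical imaging, and instruments usually
record only their low-degree spherical harmonics. Super-resolution asks for the locations and weights of
the sources. Since the data are never exact, the basic question is how much noise can be tolerated, given
the number of sources and the distances between them.

Let $V_N$ be the space of real spherical harmonics of degree at most $N$ on $\Sp^d\subset\R^{d+1}$, and let
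$\dist$ be the geodesic distance. We observe the projection onto $V_N$ of a Dirac ensemble
\begin{equation}\label{eq:signal}
f=\sum_{\xi\in\Xi}c_\xi\delta_\xi,\qquad c_\xi\in\R .
\end{equation}
Bendory, Dekel and Feuer \cite{BDF}, extending \cite{CF}, proved that on $\Sp^2$ Total Variation (TV)
minimization recovers $f$ if the points of $\Xi$ are $\nu/N$ apart and $\nu$ is a large enough constant. An
explicit constant was given in \cite{FSV}. It is also shown in \cite{BDF} that sparse non-negative ensembles
are recovered from exact data with no separation. In this work we allow every $\nu>0$ and ask what the recovery
costs. As in Donoho's work \cite{Donoho}, we restrict only the local number of Diracs.

\begin{definition}\label{def:regular}
Given $\nu,K,n,N$, a set $\Xi\subset\Sp^d$ is \emph{regular} if its points are at distance at least $\nu/N$
from each other, and every cap of radius $Kn/N$ contains at most $n$ of them. An ensemble is regular if its
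support is.
\end{definition}

\noindent In particular, every $\nu/N$-separated set of at most $n$ points is regular. For a real measure $h$ put
\begin{align*}
\|h\|_{V_N}&:=\sup\Big\{\int p\,dh:\ p\in V_N,\ |p|\le1\Big\},\\
\|h\|_{\rm res}&:=\sup\Big\{\int\varphi\,dh:\ \varphi\in C^2(\Sp^d),\ |\nabla^k\varphi|\le N^k,\ k=0,1,2\Big\}.
\end{align*}
The first quantity measures the noise. It depends only on the projection of $h$ onto $V_N$, and is at most
the $L_1$ norm of that projection. The second measures the error in the weights and locations. By Bernstein's
inequality, $\|h\|_{V_N}\le\|h\|_{\rm res}$.

\begin{definition}
The \emph{amplification factor} $\A$ is the supremum of
\[
\|f-g\|_{\rm res}\,/\,\|f-g\|_{V_N}
\]
over distinct regular ensembles $f,g$. The factor $\A_+$ is the same supremum over non-negative regular
ensembles $f$ and arbitrary non-negative measures $g\ne f$.
\end{definition}

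\noindent At noise level $\delta$, any regular ensemble that fits the data has error at most $2\A\delta$, and no
method can guarantee an error below $\A\delta$. Define
\[
\Lambda(\nu):=\log\cot(\nu/8)\quad(0<\nu<2\pi),\qquad\Lambda(\nu):=0\quad(\nu\ge2\pi).
\]
Our main theorem holds in every dimension.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $0<\varepsilon<\nu$, and fix a sufficiently large $K$. For all large $n$ and all $N\ge K^2n$,
both $\A$ and $\A_+$ lie between
\[
\exp\big(2n\Lambda(\nu+\varepsilon)\big)\qquad\text{and}\qquad\exp\big(2n\Lambda(\nu-\varepsilon)+n^{1-c}\big),
\]
where $c>0$ depends only on $d$.
\end{theorem}

\noindent Thus $2\pi$ is the exact separation constant below which the problem is exponentially ill-conditioned.
On $\Sp^2$ we also find the growth just above it.

\begin{theorem}\label{th:two}
Let $d=2$ and $\nu>2\pi$, and fix a sufficiently large $K$. For all large $n$ and all $N\ge K^2n$,
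\[
\A,\ \A_+\le\exp(C\sqrt n\log^2n).
\]
If $\nu<4\pi/\sqrt3$ and $N$ is large in terms of $n$, then $\A,\A_+\ge\exp(c\sqrt n)$.
\end{theorem}

\noindent The lower bounds come from pairs of non-negative ensembles with at most $n$ Diracs each. The next
statement therefore shows that, for non-negative signals, TV minimization has the best rate of any method.

\begin{corollary}\label{cor:tv}
Let $f$ be a non-negative regular ensemble, and let the data $y$ satisfy $\|y-f\|_{V_N}\le\delta$. If $\hat f$
minimizes $\|g\|_{TV}$ among real measures with $\|g-y\|_{V_N}\le\delta$, then
$\|\hat f-f\|_{\rm res}\le(3\A_++1)\delta$.
\end{corollary}

The power of $1/\nu$ that governs the amplification as $\nu\to0$ has been studied on the line
\cite{Donoho,DN,LL,BGY}, in higher dimensions \cite{LZ,DB}, and for non-negative signals \cite{MC,BE}. To the best
of our knowledge, these works leave the exponential rate in $n$ undetermined, even for $d=1$. For equispaced
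points on a line the rate goes back to Slepian \cite{Slepian}; see also \cite{Barnett}. Demanet and Nguyen
\cite{DN} conjectured that consecutive grid points form the worst support. Theorem \ref{th:main} and Corollary
\ref{cor:turan} confirm this at the level of the exponential rate, without a grid and in all dimensions. On the
circle, the transition at $2\pi$ is due to Moitra \cite{Moitra}. In the plane, Chen and Moitra \cite{CM} used
hexagonal lattices to obtain the lower bound $\exp(c\sqrt n)$ for $\nu<4\pi/\sqrt3$, and our lower bound in Theorem
\ref{th:two} is their example placed on the sphere. The planar upper bounds of \cite{CM,HK} require $\nu$ to exceed
about $9.62$ and $7.66$, respectively. Theorem \ref{th:two} shows that the exponent $1/2$ in their example cannot be
improved anywhere above $2\pi$. For signed ensembles our bounds concern recovery within the regular class. We do not
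determine the separation that TV minimization needs in the signed case.

The paper is organized as follows. Section \ref{sec:dual} reduces the upper bounds to the existence of peak
polynomials, and Section \ref{sec:loc} obtains these from bandlimited functions on $\R^d$. Sections
\ref{sec:construct} and \ref{sec:plane} construct the functions needed for Theorems \ref{th:main} and \ref{th:two}.
Section \ref{sec:lower} proves the lower bounds.

Finally, the constants $C,c>0$ may change from line to line. They may depend on the fixed parameters, but never on
$n$, $N$ or the point set. Throughout, $n$ is assumed large.

\section{The dual problem of peak polynomials}\label{sec:dual}

Write $\rho(x,y):=N|x-y|$ and $M:=\lfloor N/2\rfloor-1$.

\begin{definition}\label{def:peak}
Let $A\ge B\ge1$. A set $\Xi$ \emph{admits $(A,B)$-peaks} if for each $y\in\Sp^d$ there is $p_y\in V_M$ with
\begin{align}
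&p_y(y)=1,\qquad p_y(\xi)=0\quad\text{if }\xi\in\Xi,\ \dist(\xi,y)\ge\nu/(2N),\label{eq:p1}\\
&|p_y(x)|\le A(1+\rho(x,y))^{-d-3}\quad\text{on }\Sp^d,\label{eq:p2}\\
&|\nabla^kp_y(x)|\le BN^k\quad\text{if }\dist(x,y)\le\nu/N,\ k=0,1,2.\label{eq:p3}
\end{align}
\end{definition}

\begin{theorem}\label{th:dual}
If every regular set admits $(A,B)$-peaks, then $\A,\A_+\le CA^2B^3$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a test function for $\|\cdot\|_{\rm res}$.

First let $f,g$ have regular supports $\Xi,\Xi'$, with peaks $p_y,p'_y$. Each point of $Z=\Xi\cup\Xi'$ has at most one
other point of $Z$ at distance less than $\nu/(2N)$, so $Z$ splits into singletons and pairs. The polynomial
$u_z=p_zp'_z$ equals $1$ at $z$ and vanishes on $Z$ outside the part containing $z$. Assign $\varphi(z)u_z$ to a
singleton $\{z\}$, and
\[
\varphi(z)u_z(x)+\big(\varphi(z')-\varphi(z)u_z(z')\big)\,u_{z'}(x)\,\frac{(x-z)\cdot(z'-z)}{|z'-z|^2}
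\]
to a pair $\{z,z'\}$. By (\ref{eq:p3}) the bracket is at most $CB^2\rho(z,z')$ in modulus. The sum $P\in V_N$ of
these polynomials agrees with $\varphi$ on $Z$, and $|P|\le CA^2B^2$ by (\ref{eq:p2}) and separation. This bounds $\A$.

Now let $f,g\ge0$, with $f$ supported on a regular set $\Xi$. Let $\{e_k\}$ be an orthonormal basis of
$\{p\in V_{M+1}:p|_\Xi=0\}$ for the normalized surface measure, and put $q=\sum e_k^2/\dim V_{M+1}$. The addition
formula gives $0\le q\le1$. For every nonzero $p$ in this subspace, $q(y)\ge cN^{-d}p(y)^2/\|p\|_2^2$. Take $p=p_y$,
multiplied by $N(x-\xi)\cdot(y-\xi)/|y-\xi|$ if some $\xi\in\Xi$ has $0<\dist(\xi,y)<\nu/(2N)$. Since
$\|p\|_2^2\le CA^2N^{-d}$, we get
\begin{equation}\label{eq:qlow}
A^2q(y)\ge c\min\{1,N^2\dist(y,\Xi)^2\}.
\end{equation}
For $\xi\in\Xi$ choose an affine function $\ell_\xi$, with $|\ell_\xi(x)|\le CB(1+\rho(x,\xi))$, such that
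$p_\xi^2\ell_\xi$ and $\varphi$ have the same value and gradient at $\xi$. Define
\[
P=\sum_{\xi\in\Xi}p_\xi^2\ell_\xi,\qquad Q=A^2q+\sum_{\xi\in\Xi}p_\xi^2\,\rho(\cdot,\xi)^2 .
\]
Both belong to $V_N$. Moreover $|P|\le CA^2B$, $0\le Q\le CA^2$ and $Q|_\Xi=0$.

We claim that $|\varphi-P|\le CB^3Q$. If $\dist(x,\xi)\ge\nu/(2N)$, the term of $P$ indexed by $\xi$ is at most
$CBp_\xi(x)^2\rho(x,\xi)^2$. If some $\xi$ is closer to $x$, Taylor's formula gives
$|\varphi-p_\xi^2\ell_\xi|\le CB^3\rho(x,\xi)^2$, and (\ref{eq:qlow}) applies. If none is closer, then
$|\varphi|\le1\le CA^2q$. This proves the claim, and so
\[
\int\varphi\,d(g-f)\le\int P\,d(g-f)+CB^3\int Q\,d(g-f)\le CA^2B^3\|g-f\|_{V_N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tv}]
Since $f$ is feasible, $\|\hat f\|_{TV}\le\int df\le\int d\hat f+2\delta$. Hence the negative part of $\hat f$ has
mass at most $\delta$, and its positive part $g$ satisfies $\|g-f\|_{V_N}\le3\delta$.
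\end{proof}

\section{Localization on the sphere}\label{sec:loc}

Let $\E_a$ be the class of entire functions on $\C^d$ that are bounded by a polynomial in $|\zeta|$ times
$e^{a|\im\zeta|}$. These are the functions with spectrum in the ball of radius $a$. Call $X\subset\R^d$
\emph{admissible} if it has at most $n$ points, at mutual distances at least $1$, and $1/3\le|x|\le n^{1.1}$ on $X$.
Put $\lambda(a):=\Lambda(2a)$, so that $\lambda(a)=\log\cot(a/4)$ for $a\le\pi$. The next two sections prove the
following.

\begin{proposition}\label{prop:A}
Let $0<a_0<a$. For every admissible $X\subset\R^d$ there is $g\in\E_a$ with $g(0)=1$, $g|_X=0$ and
\begin{equation}\label{eq:g}
|g(x)|\le e^{n\lambda(a_0)}(n+|x|)^D\ \text{ on }\R^d,\qquad|g(x)|\le n^D\ \text{ for }|x|\le3,
\end{equation}
where $D=n^{1-c}$ and $c>0$ depends only on $d$.
\end{proposition}

\begin{proposition}\label{prop:B}
If $d=2$ and $a_0\ge\pi$, one may take $D=C\sqrt n\log n$.
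\end{proposition}

\noindent Together with Theorem \ref{th:dual}, the next lemma gives all our upper bounds. For Theorem \ref{th:two} we
apply it with $\varepsilon=\nu-2\pi$.

\begin{lemma}\label{lemma:loc}
Let $D$ be as above, for $a_0=(\nu-\varepsilon)/2$ and $a=(\nu-\varepsilon/2)/2$. If $K$ is large and $N\ge K^2n$,
every regular set admits $(A,B)$-peaks with $B=n^{3D}$ and $A=Be^{n\Lambda(\nu-\varepsilon)}$.
\end{lemma}

\begin{proof}
Put $\nu_1=\nu-\varepsilon/4$, and define $\gamma>0$ by $a/\nu_1=1/2-3\gamma$. Let $\pi_y$ be the orthogonal
projection of $\R^{d+1}$ onto $y^\perp$, and let $\Xi_y=\{\xi\in\Xi:\dist(\xi,y)\ge\nu/(2N)\}$. The cap of radius
$Kn/N\le1/K$ about $y$ is almost flat. So $N\pi_y/\nu_1$ maps the points of $\Xi_y$ in this cap onto an admissible
set. Let $g$ be the corresponding function, which we may take real on $\R^d$, and define on $\R^{d+1}$
\[
F(x)=g\Big(\frac{N\pi_yx}{\nu_1}\Big)\Big(\frac{\sin u}{u}\Big)^n,\qquad u=\frac{\gamma\rho(x,y)}n .
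\]
Write $A_0=e^{n\lambda(a_0)}n^{2D}$, $\theta=A_0^{-2}e^{-n}$ and $w(x,y)=(1+\rho(x,y))^{-d-3}$. By (\ref{eq:g}),
\[
|F(x)|\le A_0\,w(x,y)\min\{1,u^{-n/2}\}.
\]
At points of the sphere outside the cap, $u\ge\gamma K/2$. Thus $|F(\xi)|\le\theta w(\xi,y)$ on all of $\Xi_y$, if $K$
is large.

The function $F$ is entire, and $|F(\zeta)|\le A_0e^{(1/2-2\gamma)N|\im\zeta|}$. Restrict it to a great circle and shift
the contour by a small fixed amount. For $k\ge(1/2-\gamma)N$, this bounds the $k$th Fourier coefficient by
$A_0e^{-ck}$. The same bound holds for the spherical means of $F$ about any point, as functions of the radius. By the
addition formula, the component of $F$ of degree $k$ is then at most $Ck^dA_0e^{-ck}$. Since $N\ge K^2n$, the
projection $r_y$ of $F$ onto $V_M$ satisfies $|r_y-F|\le\theta w(\cdot,y)$.

By separation, $\sum_{\xi\in\Xi}w(x,\xi)w(\xi,y)\le Cw(x,y)$. The matrix $(r_\xi(\xi'))_{\xi,\xi'\in\Xi_y}$ differs from
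the identity by at most $2\theta w(\xi,\xi')$ in each entry. A Neumann series therefore gives coefficients
$|b_\xi|\le C\theta w(\xi,y)$ such that $r_y-\sum b_\xi r_\xi$ vanishes on $\Xi_y$. The correction is at most
$C\theta A_0w(\cdot,y)$. Normalizing at $y$, we obtain $p_y$ with (\ref{eq:p1}) and (\ref{eq:p2}).

By (\ref{eq:g}), $|p_y|\le Cn^D$ within distance $2\nu/N$ of $y$. Also $|p_y|\le e^{Cn}$ everywhere. By Bernstein's
inequality, on a geodesic segment of length $2\nu/N$ the function $p_y$ differs from its Taylor polynomial of degree
$n$ by at most $1$. Markov's inequality for this polynomial gives (\ref{eq:p3}).
\end{proof}

\section{The construction of the interpolating function on $\R^d$}\label{sec:construct}

This section proves Proposition \ref{prop:A}. We say that a real polynomial $Q$ has \emph{size} $k$ if
$|Q(x)|\le(n+|x|)^k$ on $\R^d$. Sizes add under multiplication, and factors of size $n^{1-c}$ are negligible. A single
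point $z\in X$ is \emph{removed} by the factor $1-x\cdot z/|z|^2$, which has size $2$.

We first remove, at negligible cost, all points except those near a few lines, and then separate the lines from each
other. The first step is a quantitative form of an idea from Cayley--Bacharach theory: points that obstruct
interpolation lie on a curve of low degree. The points near the lines are handled by a product of functions of one
variable. The following four lemmas carry this out.

\begin{lemma}\label{lemma:1}
Fix $\alpha\ge1$. Given $k$ points of $\R^2$ and $1\le m\le n$, there are a polynomial $Q$ of size $Ck/m$ with $Q(0)=1$,
and a polynomial $P$ of degree at most $m$ with coefficient vector of Euclidean norm $1$, such that each of the points
satisfies $Q(x)=0$ or $|P(x)|\le n^{-\alpha m}$.
\end{lemma}

\begin{lemma}\label{lemma:2}
Let $X$ be admissible and $\eta=n^{-0.1}$. There are a polynomial $Q$ of size $n^{1-c}$ with $Q(0)=1$, and at most
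$n^{0.7}$ lines, such that every $x\in X$ with $Q(x)\ne0$ is within $\eta$ of one of the lines.
\end{lemma}

\begin{lemma}\label{lemma:3}
After $Cn^{0.9}\log n$ further points are discarded, the set $\{x\in X:Q(x)\ne0\}$ splits into groups $Z_1,Z_2,\dots$,
each within $2\eta$ of a line, with the following property. Put $Z_0=\{0\}$ and $Z=\bigcup_{b\ge0}Z_b$. There are
polynomials $0\le W_b\le W$ of size $n^{0.9}$, with $W\ge1$, such that
\[
|W_b/W-\mathbf 1_{Z_b}|\le\exp(-n^{0.04})\quad\text{on }Z .
\]
\end{lemma}

\begin{lemma}\label{lemma:4}
Let $0<a\le\pi$ and $L\in\mathbb N$. Let $T_0,T_1,\dots$ be multisets in $\R$ with $k$ points in total, each having at
most $L$ points in every block $[jL,(j+1)L)$. There is a function $u:\R\to\R$ with
\begin{equation}\label{eq:u}
\sup u-\inf u\le k\lambda(a),\qquad|u(t)-u(0)|\le|t|\log(2+k)+C,
\end{equation}
such that for every $b$ and every $t_0\in\R$ some $G\in\E_a$ satisfies $G(t_0)=1$, vanishes on
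$T_b\setminus(t_0-1,t_0+1)$, and obeys
\[
|G(t)|\le(2+|t|+|t_0|)^Ce^{u(t)-u(t_0)},\qquad t\in\R .
\]
The constant $C$ depends only on $L$.
\end{lemma}

\subsection{Proof of Lemma \ref{lemma:1}}

Let $S$ be the set of points not yet removed, and let $r=(m+1)(m+2)/2$. If some $P$ of norm $1$ satisfies
$|P|\le n^{-\alpha m}$ on $S$, stop. Otherwise evaluation on $S$ is injective on polynomials of degree $m$. Choose $r$
points of $S$ that maximize the modulus of the Vandermonde determinant. Their Lagrange polynomials $\ell_j$ are bounded
by $1$ on $S$, so they have norm at most $n^{\alpha m}$. Since $\sum\ell_j=1$, some $j$ has $|\ell_j(0)|\ge1/r$. The
polynomial $\ell_j/\ell_j(0)$ has size $Cm$, equals $1$ at the origin, and vanishes at $r-1\ge m^2/2$ points of $S$.
Remove these points and repeat. There are at most $2k/m^2$ steps, and $Q$ is the product of the factors. \qed

\subsection{Proof of Lemma \ref{lemma:2}}

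We may assume $d\ge2$. Put $R=2n^{1.1}$ and $m=\lceil n^{c_1}\rceil$, with $c_1=c_1(d)$ small. After a suitable rotation,
the first coordinates of the points of $X$ are more than $n^{-3}$ apart. Indeed, a random rotation fails with probability
$O(1/n)$. For $i=2,\dots,d$, apply Lemma \ref{lemma:1} with $\alpha=12$ in the variables $(x_1,x_i)$. The resulting factors
have total size $Cn/m$.

Fix $i$, write $(s,v)=(x_1,x_i)$, and let $P=\sum_jp_j(s)v^j$ be the corresponding polynomial. It is at most $t=n^{-12m}$
in modulus at the remaining points. By Lagrange's formula, a polynomial of degree $m$ in one variable that is bounded by
$\beta$ at $m+1$ points of $[-R,R]$, spaced at least $n^{-3}$ apart, has norm at most $\beta n^{5m}$. Some $p_j$ has norm
greater than $n^{-m}$. So $|p_j(s)|\ge n^{-6m}$ at all but $m$ of the points, and we remove the exceptions. At each other
point, the same fact shows that $|P(s,\cdot)|$ reaches $n^{-11m}>t$ on $[v,v+1/n]$. Hence the point is within vertical
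distance $1/n$ of the curve $P^2=t^2$, and the vertical line through it is not part of that curve.

By B\'ezout's theorem, this curve without its vertical lines is a union of at most $m^C$ points and graphs of smooth
monotone functions $\phi$, each convex or concave (compare \cite{BP}). Restrict such a graph to $[-R,R]^2$. The part where
$|\phi'|>n^5$ lies over an interval shorter than $n^{-3}$. It accounts for at most one point of $X$, which we remove, and we
do the same for the isolated points. Split the rest into $O(\log n)$ parts, on which $|\phi'|\le1$ or
$2^j\le|\phi'|\le2^{j+1}$. On each part, the length of the interval times the variation of $\phi'$ is at most $CR$. Put
$J=\lceil n^{0.65}\rceil$, and cut the part at $J$ equal steps of $s$ and at $J$ equal steps of $\phi'$. On each piece, $\phi$
is within $CR/J^2\le Cn^{-0.2}$ of an affine function.

Now classify the remaining points by the graphs they follow for $i=2,\dots,d$. In each class, take the common refinement of
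the $d-1$ partitions of the $x_1$-axis. This gives at most $m^{Cd}J\log^2n\le n^{0.7}$ sets. On each of them every $x_i$ is an
affine function of $x_1$, up to an error $Cn^{-0.2}$. So each set is within $\eta$ of a line. \qed

\subsection{Proof of Lemma \ref{lemma:3}}

Put $\gamma=n^{-0.1}$, $\eta_j=\eta e^{j\gamma}$ and $q=\lceil n^{0.15}\rceil$. Treat the lines $\ell_1,\ell_2,\dots$ in turn. For
the line $\ell_b$, let $k_j$ be the number of untreated points within $\eta_j$ of it. Skip the line if $k_0=0$. Otherwise, since
$k_j\le n$, there is $j$ with $\eta_{j+1}\le2\eta$ and $k_{j+1}\le(1+C\gamma\log n)k_j$. Let $Z_b$ consist of the $k_j$ inner
points, and discard the other $k_{j+1}-k_j$. In total, at most $C\gamma n\log n$ points are discarded. Define
\[
\beta_b(x)=\Big(1+\Big(\frac{\dist(x,\ell_b)^2}{\eta_j\eta_{j+1}}\Big)^q\Big)^{-1},\qquad
\beta_0(x)=\big(1+(6|x|)^{2q}\big)^{-1}.
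\]
Up to an error $e^{-\gamma q}$, the function $\beta_b$ equals $1$ on $Z_b$ and $0$ on all later groups. Hence
\[
W=\prod_b\beta_b^{-1},\qquad W_b=W\beta_b\prod_{b'<b}(1-\beta_{b'})
\]
have the required property. They are polynomials of size $Cqn^{0.7}$. \qed

\subsection{Proof of Lemma \ref{lemma:4}}

Let $k_j\le L$ be the largest number of points that any one $T_b$ has in the $j$th block. Put
$E=\bigcup_{k_j>0}[jL,jL+k_j]$, so that $|E|\le k$. We construct an analytic function $H$ on the upper half-plane with
$0\le\im H\le\pi$, with $\im H=\pi$ on $E$, and with $H(\infty)=ia$. The function $\im H/\pi$ will be the density of the zeros
of $G$.

If $a=\pi$, take $H=i\pi$. Otherwise put $\kappa=\cos(a/2)$ and define $H$ by
\begin{equation}\label{eq:H}
\cosh\frac{H(z)}2=\kappa\cosh\frac{F(z)}2,\qquad F(z)=\int_E\frac{dt}{t-z}.
\end{equation}
This makes sense because $F$ takes values in the strip $0\le\im F<\pi$, and $\cosh(\cdot/2)$ maps the open strip conformally onto
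$\{\re w>0\}\setminus[1,\infty)$, a domain that multiplication by $\kappa$ maps into itself. On $E$ we have $\im F=\im H=\pi$. Near
infinity, $H(z)=ia+O(|z|^{-2})$.

The distribution of $\re F$ on $\R$ depends only on $|E|$. This is the identity of Boole and Stein--Weiss \cite{SW}: for
$\sigma>0$,
\begin{equation}\label{eq:SW}
\begin{split}
|\{t\in E:|\re F|>\sigma\}|&=|E|\,(1-\tanh(\sigma/2)),\\
|\{t\notin E:|\re F|>\sigma\}|&=|E|\,(\coth(\sigma/2)-1).
\end{split}
\end{equation}
To check it, write $e^F=\prod(z-b_j)/(z-a_j)$, where $[a_j,b_j]$ are the components of $E$, and note that the roots of $e^F=w$
have sum $\sum a_j+|E|/(1-w)$.

Write $h=|\re H|$ and $\sigma=|\re F|$. By (\ref{eq:H}), $\sinh(h/2)=\kappa\sinh(\sigma/2)$ on $E$. Off $E$, either $h=0$ or
$\cosh(h/2)=\kappa\cosh(\sigma/2)$. Therefore
\begin{align*}
\int_\R|\re H|&=|E|\int_0^\infty\Bigg(\frac{\cosh(h/2)}{\sqrt{\cosh^2(h/2)-\kappa^2}}
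-\frac{\sinh(h/2)}{\sqrt{\sinh^2(h/2)+\kappa^2}}\Bigg)dh\\
&=2|E|\operatorname{arccosh}\frac1{\sin(a/2)}=2|E|\,\lambda(a).
\end{align*}
Let $\Psi(z)=\int_0^zH$, and put $u=-\re\Psi$ and $\omega=\im\Psi/\pi$ on $\R$. Since $\Psi(z)-iaz$ has a limit at infinity, $u$ has
the same limit at both ends of $\R$. Its oscillation is thus at most half of its total variation, which is the first bound in
(\ref{eq:u}). For the second, note that $|\re H|\le|\re F|$, so (\ref{eq:SW}) gives
$|u(t)-u(0)|\le\int_0^\infty\min\{|t|,2k/\sinh\sigma\}\,d\sigma$.

It remains to construct $G$. We have $0\le\omega'\le1$, with $\omega'=1$ on $E$. In the $j$th block, place
$\lfloor\omega((j+1)L)\rfloor-\lfloor\omega(jL)\rfloor\ge k_j$ points, including those of $T_b$. Then delete the points in
$(t_0-1,t_0+1)$. The resulting sequence $(t_l)$ has an integer-valued counting function $\mathfrak n$ with
$|\mathfrak n-\omega|\le C$. Put
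\[
G_0=\exp(\Theta-\Psi),\qquad
\Theta(z)=\int_\R(\omega-\mathfrak n)(t)\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt .
\]
On $\R$ we have $\im(\Theta-\Psi)=-\pi\mathfrak n$. By reflection, $G_0$ extends to a real entire function whose zeros are the $t_l$.
Direct estimation gives $|\re\Theta(z)|\le C\log(2+|z|+1/\im z)$. With the sub-mean value inequality near the real axis, this shows
that $G_0\in\E_a$. Since $0\le\im H\le\pi$, it also shows that
\[
\big|\log|G_0(t+i)|-u(t)\big|\le C\log(2+|t|).
\]
By Hadamard's factorization, $|G_0(t+i)|^2=|G_0(t)|^2\prod_l(1+(t-t_l)^{-2})$ away from the zeros. The product is at least $1$, and
at $t=t_0$ it is at most $C$. So $G=G_0/G_0(t_0)$ has the required properties. \qed

\subsection{Proof of Proposition \ref{prop:A}}

We may assume $a_0\le\pi$. Apply Lemmas \ref{lemma:2} and \ref{lemma:3}, and include in $Q$ the linear factors that remove the
discarded points. Choose $0<\epsilon<1/2$ with $(1+5\epsilon)a_0\le a$. The Euclidean norm is a constant multiple of the average of
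$|\theta\cdot\tau|$ over unit vectors $\theta$. Hence there are $v_1,\dots,v_J\in\R^d$, independent of $n$, with
\begin{equation}\label{eq:zon}
(1+4\epsilon)|\tau|\le\sum_i|v_i\cdot\tau|\le(1+5\epsilon)|\tau|,\qquad\tau\in\R^d .
\end{equation}

We share the points of each group among these $J$ directions. Let $\tau$ be a unit vector along the line of $Z_b$, and put
$p_i=|v_i\cdot\tau|$. For a large fixed integer $P$, there are integers $0\le k_i\le Pp_i/(1+2\epsilon)$ with sum $P$. Order $Z_b$ along
$\tau$ and colour it with period $P$, using colour $i$ exactly $k_i$ times in each period. Let $T_{b,i}$ be the multiset of the numbers
$v_i\cdot z$, for $z\in Z_b$ of colour $i$. The $\tau$-coordinates of the points of $Z_b$ are at least $1/(1+\epsilon)$ apart. So a block of
length $L$ contains at most
\[
\frac{1+\epsilon}{1+2\epsilon}(L+1)+2P\le L
\]
points of $T_{b,i}$, if $L$ is a large constant. Put $T_{0,i}=\emptyset$.

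For each $i$, apply Lemma \ref{lemma:4} with $a_0$ to the family $(T_{b,i})_b$. Let $u_i$ be the resulting function, and put
$U(x)=\sum_iu_i(v_i\cdot x)$. Every point has only one colour, so (\ref{eq:u}) gives
\begin{equation}\label{eq:U}
U(x)-U(0)\le n\lambda(a_0),\qquad U(x)-U(0)\le C\log n\quad\text{for }|x|\le3 .
\end{equation}
For $z\in Z_b$, let $G_i$ be the function of Lemma \ref{lemma:4} for $T_{b,i}$ and $t_0=v_i\cdot z$. By (\ref{eq:zon}), the product
$\prod_iG_i(v_i\cdot x)$ belongs to $\E_a$. It vanishes on $Z_b$, except at $z$ and at a bounded number of other points $z'$. Multiplying by
$(x-z')\cdot(z-z')/|z-z'|^2$ for each of those, we obtain $L_z\in\E_a$ with
\[
L_z(z)=1,\qquad L_z=0\text{ on }Z_b\setminus\{z\},\qquad|L_z(x)|\le(n+|x|)^Ce^{U(x)-U(z)}.
\]
Let $b(z)$ be the index of the group of $z$. By Lemma \ref{lemma:3}, the matrix
\[
\Big(\frac{W_{b(z)}(z')}{W(z')}\,L_z(z')\,e^{U(z)-U(z')}\Big)_{z',z\in Z}
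\]
differs from the identity by at most $n^C\exp(-n^{0.04})$ in each entry. It therefore maps some vector $(c_z)$ with $|c_z|\le2$ to the
indicator of the origin. The function
\[
g=\frac Q{W(0)}\sum_{z\in Z}c_z\,e^{U(z)-U(0)}\,W_{b(z)}L_z
\]
equals $1$ at the origin and vanishes on $X$. The bounds (\ref{eq:g}) follow from (\ref{eq:U}). \qed

\medskip
\noindent We record the resulting inequality for exponential sums. The example in Section \ref{sec:lower} shows that its rate is best
possible.

\begin{corollary}\label{cor:turan}
Fix $d$ and $a>0$. If $x_1,\dots,x_n\in\R^d$ are at mutual distances at least $1$, then for all complex $c_j$,
\[
\max_j|c_j|\le e^{n\lambda(a)+o(n)}\Big\|\sum_jc_je^{ix_j\cdot\omega}\Big\|_{L_2(|\omega|\le a)},
\]
where $o(n)$ is uniform in the points.
\end{corollary}

\begin{proof}
Translate $x_j$ to the origin. Apply Proposition \ref{prop:A}, with $a-3\gamma$ and $a-2\gamma$, to the other points within distance
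$n^{1.1}$. Multiply $g$ by $\cos(\pi x\cdot z/(2|z|^2))$ for each farther point $z$, and by $(\sin u/u)^n$ with $u=\gamma|x|/n$. The product
lies in $\E_a$ and has $L_2$ norm at most $e^{n\lambda(a-3\gamma)}n^{3D}$. Pair its Fourier transform with the exponential sum, and let
$\gamma\to0$ slowly.
\end{proof}

\section{The construction in the plane above the critical separation}\label{sec:plane}

We now prove Proposition \ref{prop:B}. Straight tubes are too numerous for this bound, so we use tubes about the branches of complex
algebraic curves. Fix small $\delta,\epsilon>0$ with $\pi/(1-8\delta)+\epsilon\le a$. Let $\mu$ be a large absolute constant, and put
$L=C_1\log n$, with $C_1$ large in terms of $\mu$ and $\epsilon$.

Let $\varrho$ be a smooth radial probability density on the unit ball of $\C^2$, rescaled to the ball of radius $1/n$. For a polynomial $P$
of degree at most $m$ and norm $1$, put $\Phi_P=(\log|P|)*\varrho$. On any ball $B$, the Remez inequality bounds the mean of
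$\log(\sup_B|P|/|P|)$ by $Cm$. Consequently
\begin{equation}\label{eq:PhiP}
|\Phi_P(\zeta)|\le Cm\log(n+|\zeta|),\qquad|\nabla\Phi_P|\le Cmn,
\end{equation}
with absolute constants. We say that $P$ has a \emph{flat branch} at $z$ if, in some unitary coordinates $(s,t)$ centred within $1/n$ of
$z$, it vanishes on a holomorphic graph $t=\phi(s)$, $|s|<2L$, with $\phi(0)=0$ and $|\phi'|\le\delta$.

\begin{lemma}\label{lemma:5}
Let $X\subset\R^2$ be admissible. There are a polynomial $Q$ of size $C\sqrt n\log n$ with $Q(0)=1$, and polynomials $P_j$ of norm $1$ and
total degree at most $C\sqrt n$, such that $Z=\{0\}\cup\{x\in X:Q(x)\ne0\}$ is $1$-separated, and at each $z\in Z$ some $P_j$ has a flat branch.
\end{lemma}

\begin{lemma}\label{lemma:6}
Put $\Phi(\zeta)=\mu\sum_j\Phi_{P_j}(\zeta)+\epsilon\sqrt{L^2+|\im\zeta|^2}$. For $z\in Z$, let
$T_z=\{|s|<L,\ |t-\phi(s)|<2\delta\}$ be the tube about its flat branch. There is $F_z\in\E_\epsilon$ with $F_z(z)=1$ and
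\[
|F_z(x)|\le(n+|x|)^{C_0}e^{\Phi(x)-\Phi(z)}\cdot\begin{cases}1,&x\in T_z,\\ n^{-\mu},&x\notin T_z,\end{cases}
\]
where $C_0$ is absolute and does not depend on $\mu$.
\end{lemma}

\subsection{Proof of Lemma \ref{lemma:5}}

Remove the boundedly many points with $|x|<1$, and take $P_0=x_2$ for the origin. Put $r=C_2L/\delta$, with $C_2$ large. We proceed in rounds.
Suppose that $k$ points are untreated. If $k\le Cr^2$, remove them by linear factors and stop. Otherwise apply Lemma \ref{lemma:1} with
$m=\lfloor c\sqrt k/r\rfloor$ and a large absolute $\alpha$. This contributes a factor of size $C\sqrt k\log n$ to $Q$, and one polynomial $P$.
Each surviving point $x$ is within $1/n$ of the complex curve $\Gamma=\{P=0\}$. Otherwise $\Phi_P(x)=\log|P(x)|\le-\alpha m\log n$, contrary to
(\ref{eq:PhiP}).

The reduced curve $\Gamma$ has at most $m^2$ singular points. Its Gauss map has degree at most $m^2$, so its total curvature is at most $Cm^2$.
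Call $x$ \emph{good} if the closed ball $B(x,r)\subset\C^2$ contains no singular point and carries total curvature less than a small absolute
constant $c_0$. These balls overlap at most $Cr^2$ times. So at most $Cm^2r^2\le k/2$ points are not good, and we pass them to the next round.
The sums of sizes and degrees over the rounds are geometric, which gives the stated bounds.

It remains to find a flat branch at a good point. We use the point-selection argument of Choi and Schoen \cite{CS}. Let $\kappa(\zeta)$ be the norm
of the second fundamental form of $\Gamma$, and let $\zeta_*$ maximize $(r-|\zeta-x|)\kappa(\zeta)$ on $\Gamma\cap B(x,r)$. Suppose that the maximum
exceeds $1$, and put $\kappa_*=\kappa(\zeta_*)$. Then $\kappa\le2\kappa_*$ on $B(\zeta_*,1/(2\kappa_*))$. So $\Gamma$ contains the graph of a
holomorphic function $\phi$ over a tangent disc of radius $c/\kappa_*$, with $|\phi'|\le1$ and $|\phi''(0)|\ge c\kappa_*$. Its total curvature is at
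least $c\int|\phi''|^2$. By subharmonicity this exceeds $c_0$, a contradiction. Hence $\kappa\le2/r$ on $B(x,r/2)$. For large $C_2$, the branch through
the point of $\Gamma$ nearest to $x$ is therefore flat. \qed

\subsection{Proof of Lemma \ref{lemma:6}}

Put $h=t-\phi(s)$ and $\psi=(\log|h|)*\varrho$. Near $\overline{T_z}$ we have
\[
\psi\ge\log|h|,\qquad\psi\ge-\log n-C,\qquad|\nabla\psi|\le Cn,\qquad\psi(z)\le-\log n+C .
\]
Define $\Phi_z=\Phi$ outside $T_z$, and on $T_z$ put
\[
\Phi_z=\Phi+\mu\max\Big\{0,\ \log\delta-\psi-\frac{2|s|^2}{L^2}\log n\Big\}.
\]
The maximum is $0$ near the boundary of $T_z$, by the first two inequalities. For the relevant $j$ the quotient $P_j/h$ is holomorphic, so
$\Phi_{P_j}-\psi$ is plurisubharmonic on $T_z$. There $|\im\zeta|\le3L$, so the Levi form of the last term of $\Phi$ is at least $c\epsilon/L$. This
exceeds $2\mu L^{-2}\log n$ by the choice of $C_1$. Hence $\Phi_z$ is plurisubharmonic on $\C^2$. It is $n^2$-Lipschitz, and
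\begin{equation}\label{eq:gain}
\Phi_z-\Phi\le\mu\log n+C,\qquad\Phi_z(z)-\Phi(z)\ge\mu\log n-C .
\end{equation}

We use H\"ormander's extension theorem \cite[Theorem 4.4.3]{Hormander} for a point. It states that if $\chi$ is plurisubharmonic and $1$-Lipschitz on
$\C^2$, then some entire $F$ has $F(0)=1$ and
\[
\int|F|^2e^{-2\chi}(1+|\zeta|^2)^{-6}\le Ce^{-2\chi(0)},
\]
with $C$ absolute. Apply it to $\chi(\zeta)=\Phi_z(z+\zeta/n^2)$, and use the sub-mean value inequality. We obtain an entire $F_z$ with $F_z(z)=1$ and
$|F_z(\zeta)|\le(n+|\zeta|)^{C}e^{\Phi_z(\zeta)-\Phi_z(z)}$, again with $C$ absolute. By (\ref{eq:PhiP}), $F_z\in\E_\epsilon$. The stated bounds follow from
(\ref{eq:gain}). \qed

\subsection{Proof of Proposition \ref{prop:B}}

Distinct points $x,x'\in Z\cap T_z$ satisfy $|t-t'|\le\delta|s-s'|+4\delta\le5\delta|x-x'|$. Taking the real or the imaginary part of the linear form $t$, we
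find a unit vector $e\in\R^2$ with $|e\cdot(x-x')|\le8\delta|x-x'|$ for all such pairs. Let $v\perp e$ have length $1/(1-8\delta)$. The numbers $v\cdot x$, for
$x\in Z\cap T_z$, are then $1$-separated. Apply Lemma \ref{lemma:4} to them, with type $\pi$, blocks of length $1$ and $t_0=v\cdot z$. Here $u$ is constant. Put
$L_z(x)=F_z(x)G(v\cdot x)$, so that $L_z\in\E_a$.

The matrix $(L_z(z')e^{\Phi(z)-\Phi(z')})_{z',z\in Z}$ has unit diagonal. An off-diagonal entry vanishes if $z'\in T_z$, and otherwise it is at most $n^{C-\mu}$,
with $C$ absolute. For large $\mu$, the matrix maps some vector $(c_z)$ with $|c_z|\le2$ to the indicator of the origin. Then
\[
g=Q\sum_{z\in Z}c_z\,e^{\Phi(z)-\Phi(0)}L_z
\]
equals $1$ at the origin and vanishes on $X$. By (\ref{eq:PhiP}), $|g(x)|\le(n+|x|)^{C\sqrt n\log n}$. \qed

\section{Ill-conditioned non-negative signals}\label{sec:lower}

We finish with the lower bounds. In both cases we construct $h=f-g$, where $f$ and $g$ are non-negative, are $\nu/N$-separated, and have at most $n$ Diracs
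each. The atoms of $h$ are at least $c/N$ apart, so testing against a sum of bumps gives $\|h\|_{\rm res}\ge c\|h\|_{TV}$. Lengths below are in units of $1/N$.

We use the following fact. If $h$ is a finitely supported measure on $\R^k$, $k\le2$, and $F\in\E_1$ is bounded by $1$ on $\R^k$, then for every $\kappa>0$
\begin{equation}\label{eq:band}
\Big|\int F\,dh\Big|\le C_\kappa\|\hat h\|_{C^2(|\omega|\le1+\kappa)}.
\end{equation}
Indeed, $\hat h$ may be multiplied by a smooth cutoff that equals $1$ near the unit ball. The $L_1$ norm of the inverse transform is then bounded by the $H^2$
norm of the product.

For Theorem \ref{th:main} we may assume $\nu+\varepsilon<2\pi$, since $\A,\A_+\ge1$. We use Dolph's Chebyshev array \cite{Dolph}. Put $m=2n-1$,
$\nu'=\nu+\varepsilon/2$ and $\beta=1/\sin(\nu'/4)>1$, and write
\[
T_m(\beta\cos\theta)=\sum_{j=0}^mb_je^{i(2j-m)\theta}.
\]
All derivatives of $T_m$ have non-negative Chebyshev coefficients. Expanding $T_m(\beta x)$ about $x$ therefore shows that $b_j\ge0$. Place the weights $(-1)^jb_j$
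on a great circle, at the positions $(j-m/2)\nu/2$. The positive and negative parts of this measure $h$ are as required, and
\[
\|h\|_{TV}=T_m(\beta)\ge\tfrac12\cot(\nu'/8)^m .
\]
Up to a unimodular constant, $\hat h(\omega)=T_m(\beta\sin(\nu\omega/4))$. The argument of $T_m$ lies in $[-1,1]$ for $|\omega|\le\nu'/\nu$. Every $p\in V_N$ restricts to
a function in $\E_1$ along the circle. So (\ref{eq:band}) and Markov's inequality give $\|h\|_{V_N}\le Cm^4$, which proves the lower bound.

For Theorem \ref{th:two} we follow \cite{CM}. Let $\mathcal L$ be a hexagonal lattice whose minimal distance lies strictly between $\nu$ and $4\pi/\sqrt3$. The nonzero
vectors of its reciprocal lattice have length at least $1+2\kappa$, for some $\kappa>0$. Fix a smooth compactly supported probability density $w_1$ with
$|\hat w_1(\omega)|\le\frac12(1+|\omega|)^{-1}$ for $|\omega|\ge\kappa$. Let $w$ be its $k$-fold convolution, where $k=\lfloor c\sqrt n\rfloor$. Let $e$ be half of a minimal
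vector of $\mathcal L$, and put
\[
f=\sum_{x\in\mathcal L}w(x)\delta_x,\qquad g=\sum_{x\in\mathcal L+e}w(x)\delta_x .
\]
For small $c$, each has at most $n$ atoms. By Poisson summation their masses are bounded below, and the terms at the origin of the reciprocal lattice cancel in
$\hat f-\hat g$. The right side of (\ref{eq:band}) is thus at most $Ck^22^{-k}$.

Transfer $h=f-g$ to $\Sp^2$ by the exponential map at scale $1/N$. By Bernstein's inequality, as $N\to\infty$ any sequence $p_N\in V_N$ with $|p_N|\le1$ has a subsequence
that converges locally uniformly, in these coordinates, to a function of $\E_1$ bounded by $1$. Hence $\|h\|_{V_N}\le Ck^22^{-k}$ for large $N$. This completes the proofs
of Theorems \ref{th:main} and \ref{th:two}.

\end{document}
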